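# A short proof of the large queue asymptotics in a heterogeneous multiserver queue

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the stationary queue length of a $GI/G/k$ queue with heterogeneous servers. Miyazawa found its logarithmic decay rate for light and heavy tailed service times, and showed that the tail is asymptotically geometric under a moment condition. We give a short, self-contained proof of this theorem under the same hypotheses. The proof works at arrival instants and uses neither continuous time martingales nor Harris recurrence nor Markov renewal theory. We also give a brief proof of the heavy traffic limit, and show that its large variance version needs a Lindeberg condition.

## 1. Introduction

This paper concerns the probability of a large queue in a $GI/G/k$ system with first-come first-served (FCFS) discipline, in which each server has its own service time distribution. The stationary distribution is not known in closed form, so one studies its tail and its heavy traffic limit.

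Tail asymptotics at arrival instants were obtained by Neuts and Takahashi [10] for phase-type service, and by Sadowsky and Szpankowski [12] and Sadowsky [11] for general service. Köllerström [6] found the heavy traffic limit of the waiting time for identical servers. Miyazawa [9] treated both problems for the queue length in continuous time. His main result on the tail, Theorem 3.1 of [9], is our Theorem 3.1.

The proof in [9] builds martingales for a piecewise deterministic Markov process and changes the measure in continuous time, first with truncated residual times and then in the limit. It imports two further ingredients: Harris recurrence of a ladder chain, from work of Alsmeyer, and a moment bound whose proof is adapted from [12].

We keep the classical plan of decomposing into cycles, passing to servers that never idle, and tilting exponentially. This plan is used in [12] and [9], and for general Markov additive chains by McDonald [8]. Comparison with never-idling servers is also standard; see [4, 5]. Three things make the present proof shorter.

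- At arrival instants, the change of measure is Wald's likelihood ratio for i.i.d. variables. The logarithmic upper bound becomes a geometric series, with no truncation even for heavy tails.
- The queue rises by at most one at each arrival. Hence, under a suitable initial law, the occupation measure of the tilted chain is *exactly* the same at all nonnegative levels. A coupling removes the initial law, and this replaces the ladder chain theory.
- The residual service times are dominated by independent variables, which gives their joint exponential moment.

Coupling with a stationary version is the idea of Lindvall's proof of Blackwell's theorem [7]. Finding a stationary ladder law by looking backward in time is a known device; see Alsmeyer [1]. Apart from the Palm inversion formula, Wald's identities and the ergodic theorem, we use only elementary probability.

Section 2 describes the model and the tools. The theorems are stated in Section 3 and proved in Section 4. Section 5 contains remarks, and three auxiliary lemmas are proved in the appendices.

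## 2. Heterogeneous multiserver queue

### 2.1 Model description and embedded chain

Let $K=\{1,\dots,k\}$ and $\overline K=K\cup\{0\}$. Inter-arrival times are copies of $T_0$, service times at server $i\in K$ are copies of $T_i$, and all of them are independent. For $i\in\overline K$, let $F_i$ be the law of $T_i\ge0$, and put $\widehat F_i(s)=\mathbb E e^{sT_i}$ and $\lambda_i=1/\mathbb ET_i$. Customers enter service in FCFS order, and no server idles while a customer waits. The choice among available servers follows any randomized rule as in [9].

Let $L(t)$ be the number of customers in the system and $Q(t)=(L(t)-k)^+$ the number waiting. Let $R_0(t)$ be the residual inter-arrival time and $R_i(t)$ the residual service time at server $i$, which is $0$ when that server is idle. All paths are right-continuous. The conditions of [9] are the following.

- **(i)** $0<\mathbb ET_i<\infty$ for all $i\in\overline K$.
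- **(ii)** $\rho:=\lambda_0/\sum_{i\in K}\lambda_i<1$, and the Markov process $(L(t),R_0(t),\dots,R_k(t))$ has a stationary distribution.
- **(iii)** Each $F_i$, $i\in K$, is spread-out: some convolution power of it has a nonzero absolutely continuous component.

We always assume (i) and (ii), and write $L,Q,R_i$ for the stationary variables. Except in Sections 3.2 and 4.3, we also assume $F_0(0)=0$. Zero service times are allowed.

Put an arrival at time $a_0=0$. Let $T_{0,l}$ be the subsequent inter-arrival times, and let $T_{i,l}$ be the length of the $l$-th service started at server $i$ after time $0$. Set
$$S_{i,l}=T_{i,1}+\dots+T_{i,l},\qquad S_{i,0}=0,\qquad a_m=S_{0,m}.$$
The embedded chain is $X_m=(Q_m,(R_i(a_m))_{i\in K})$, where $Q_m=Q(a_m)$. Its states are written $x=(q,y)$, and $q$ is called the level.

Under the Palm distribution of the arrivals, $X_m$ is stationary, with law $\widehat\pi$ say. The inversion formula [2, Chapter 1] gives
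$$\mathbb P(Q\ge n)=\lambda_0\,\mathbb E_{\widehat\pi}\int_0^{a_1}1(Q(t)\ge n)\,dt.\tag{2.1}$$

### 2.2 Free chain

Now let the servers work without pause, and allow negative levels. Given $x=(q,y)\in\mathbb Z\times\mathbb R_+^k$, call $y_i+S_{i,l}$, $l\ge0$, the *points* of server $i$. Let $N_i(t)$ count those in $[0,t]$, and put $D(t)=\sum_{i\in K}N_i(t)$. The *free chain* is $Z_m=(H_m,Y_m)$, where $Z_0=x$ and, for $m\ge1$,
$$H_m=q+m-D(a_m),\qquad Y_{m,i}=y_i+S_{i,N_i(a_m)}-a_m.\tag{2.2}$$
It is a Markov chain, whose law we denote by $\mathbb P_x$. Its transitions commute with shifts of the level, and $H_{m+1}-H_m\le1$.

Write $H^0_m$ for the level when $x=(0,\mathbf 0)$. Decreasing $y$ increases $D(t)$. This and the law of large numbers give, for every $x$,
$$H_m-H_0\ge H_m^0,\qquad \frac{H_m}m\to1-\mathbb ET_0\sum_{i\in K}\frac1{\mathbb ET_i}\quad\text{a.s.}\tag{2.3}$$
We call this limit the drift. It is negative by (ii).

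**Lemma 2.1.** *Start the queue and the free chain at the same state $(q,y)$ of the queue, with the same variables $T_{i,l}$.*

*(a) $Q_m\ge H_m\ge H^0_m$ for all $m$.*

*(b) For $n\ge1$ and $t<a_1$, we have $Q(t)\ge n$ if and only if $q-D(t)\ge n$.*

*(c) $Q_1\ge1$ if and only if $H_1\ge1$, and in that case $X_1=Z_1$.*

*Proof.* The $l$-th service at server $i$ cannot start before the $l$-th point of that server. So at most $D(t)$ services start in $(0,t]$. This gives (a) and the "if" parts of (b) and (c). If a customer is waiting at a time $t\le a_1$, then no server has been idle in $[0,t]$. Services have then started exactly at the points, which gives the rest. ∎

By (2.1) and Lemma 2.1(b), for $n\ge1$,
$$\mathbb P(Q\ge n)=\int g(q-n,y)\,\widehat\pi(dq,dy),\qquad g(j,y):=\lambda_0\,\mathbb E_{(0,y)}\int_0^{a_1}1(D(t)\le j)\,dt.\tag{2.4}$$
Here $0\le g(j,y)\le1(j\ge0)$, and $g(0,y)>0$ if all $y_i>0$. Also $g(j,y)\ge g(j,\mathbf 0)\uparrow1$ as $j\to\infty$. Hence there is a $j_0$ such that
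$$\tfrac12\,\widehat\pi(q\ge n+j_0)\le\mathbb P(Q\ge n)\le\widehat\pi(q\ge n),\qquad n\ge1.\tag{2.5}$$

### 2.3 Exponential test functions

For $\theta\ge0$ and $i\in K$, define
$$\zeta_i(\theta)=\max\{s\ge0:\widehat F_i(s)\le e^\theta\},\qquad \omega(\theta)=\sum_{i\in K}\zeta_i(\theta),\qquad \kappa(\theta)=\theta+\log\widehat F_0(-\omega(\theta)).$$
The maximum exists by (i) and monotone convergence. Our test function and decay rate are
$$f_\theta(q,y)=\exp\Big(\theta q+\sum_{i\in K}\zeta_i(\theta)y_i\Big),\qquad \alpha=\sup\{\theta\ge0:\kappa(\theta)\le0\}\in[0,\infty].$$

Let $\beta_i=\sup\{s:\widehat F_i(s)<\infty\}$ and $\theta_i=\log\widehat F_i(\beta_i)\in[0,\infty]$, with $\widehat F_i(\infty)=\infty$. Put $\theta_*=\min_{i\in K}\theta_i$. For $0\le\theta<\theta_*$ we have $\zeta_i(\theta)<\beta_i$ and $\widehat F_i(\zeta_i(\theta))=e^\theta$. Therefore
$$F_0^\theta(dt)=e^{\theta-\kappa(\theta)-\omega(\theta)t}F_0(dt),\qquad F_i^\theta(dt)=e^{\zeta_i(\theta)t-\theta}F_i(dt),\quad i\in K,\tag{2.6}$$
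are probability laws with finite positive means $\mu_i(\theta)$. The following calculus facts are proved in Appendix A.1.

**Lemma 2.2.** *(a) $\kappa$ is convex, $\kappa(0)=0$, and $\kappa>0$ on $(\alpha,\infty)$. Under (iii), $\kappa<0$ on $(0,\alpha)$.*

*(b) For $\theta<\theta_*$, we have $\kappa'(\theta)=1-\mu_0(\theta)\sum_{i\in K}1/\mu_i(\theta)$. If $\alpha<\theta_*$, then $\alpha>0$, $\kappa(\alpha)=0$ and $\kappa'(\alpha)>0$.*

*(c) Let $\zeta_i^v$ and $\kappa^v$ be defined from the service times $T_i\wedge v$. Then $\zeta_i^v(\theta)\to\zeta_i(\theta)$ and $\kappa^v(\theta)\to\kappa(\theta)$ as $v\to\infty$.*

### 2.4 Stationary equation

Let $\nu$ be the restriction of $\widehat\pi$ to level $0$, and let $\tau=\inf\{m\ge1:H_m\le0\}$.

**Lemma 2.3.** *For every measurable $h\ge0$,*
$$\int h\,d\widehat\pi=\int\nu(dx)\sum_{m\ge0}\mathbb E_x[h(Z_m);\tau>m].\tag{2.7}$$

*Proof.* Let $P_+(x,B)=\mathbb P_x(Z_1\in B,H_1\ge1)$. Stationarity and Lemma 2.1(c) give $\widehat\pi=\nu+\widehat\pi P_+$. Iterate this equation. The remainder $\widehat\pi P_+^m$ has mass $\mathbb P_{\widehat\pi}(\tau>m)$, which tends to $0$ because the drift is negative. ∎

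The next lemma corresponds to Lemma 4.3 of [12]. A direct proof is given in Appendix A.2.

**Lemma 2.4.** *$\int f_\theta\,d\nu<\infty$ for every $\theta\ge0$.*

## 3. Large queue asymptotics

### 3.1 Tail asymptotics

**Theorem 3.1** (Miyazawa [9, Theorem 3.1]). *Assume (i), (ii), (iii) and $F_0(0)=0$.*

*(a) If $\alpha<\theta_i$ for all $i\in K$, then $\alpha>0$ and there is a $c\in(0,\infty)$ such that, as $\ell\to\infty$ through the integers,*
$$e^{\alpha\ell}\,\mathbb P(L>\ell)\to c.$$

*(b) For every value of $\alpha\in[0,\infty]$,*
$$\lim_{x\to\infty}\frac1x\log\mathbb P(L>x)=-\alpha.$$

**Remark 3.1.** Our $\alpha$ is that of [9]. By Lemma 2.2(c), $\zeta_i(\theta)$ is the function $\zeta_i(\vartriangle,\theta)$ used there. If $\eta(\theta)$ solves $e^\theta\widehat F_0(\eta(\theta))=1$, then $\kappa(\theta)\le0$ is equivalent to $-\eta(\theta)-\omega(\theta)\le0$. The factor $e^{-\alpha x}$ printed in part (a) of the arXiv version of [9] is a misprint for $e^{\alpha x}$, with $x$ an integer.

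### 3.2 Weak limit approximations

For completeness we also treat the weak limits of [9]. Consider a sequence of queues with $k$ servers, marked by a superscript $(n)$, and let $\sigma_i^{(n)}$ be the standard deviation of $T_i^{(n)}$.

**Theorem 3.2.** *Let each queue satisfy (i) and (ii). Suppose that $r_n:=1-\rho^{(n)}\to0$ and that $s_n\in(0,1]$. For each $i\in\overline K$, suppose that $\lambda_i^{(n)}\to\lambda_i\in(0,\infty)$, that $s_n(\sigma_i^{(n)})^2\to b_i^2<\infty$, and that*
$$s_n\,\mathbb E\big[(T_i^{(n)})^2;\ T_i^{(n)}>\delta/(r_ns_n)\big]\to0\quad\text{for all }\delta>0.\tag{3.1}$$
*If $B:=\sum_{i\in\overline K}\lambda_i^3b_i^2>0$, then $r_ns_nL^{(n)}$ converges weakly to the exponential law with rate $2\lambda_0/B$.*

For $s_n=1$, uniform integrability of $(T_i^{(n)})^2$ implies (3.1), so this contains Theorem 3.3 of [9]. For $s_n\to0$, it is Theorem 3.4 of [9] with (3.1) added.

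**Remark 3.2.** Condition (3.1) cannot be omitted. Take an $M/G/1$ queue with $r_n=s_n=1/n$. Let the service time be $n^3$ with probability $n^{-5}$, and standard exponential otherwise. All the other hypotheses hold, with $B=1$.

By the Pollaczek–Khinchine formula, the waiting time is a sum of i.i.d. terms whose number is geometric with mean $n-1$. Each term is standard exponential except with probability $O(n^{-2})$. So the sojourn time is $O(n)$ in probability. The same holds for $L^{(n)}$, which is distributed as the number of arrivals in a sojourn time. Thus $r_ns_nL^{(n)}\to0$ in probability.

## 4. Proofs of theorems

### 4.1 Change of measure and a renewal lemma

For $\theta<\theta_*$, let $\mathbb P_x^\theta$ be the law of the free chain built from the distributions (2.6).

**Lemma 4.1.** *Let $M_m=e^{-m\kappa(\theta)}f_\theta(Z_m)/f_\theta(x)$. Then $\mathbb E_xM_m\le1$ for all $\theta\ge0$. If $\theta<\theta_*$, then $M_m$ is the density of $\mathbb P^\theta_x$ with respect to $\mathbb P_x$ on $\sigma(Z_0,\dots,Z_m)$.*

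*Proof.* By (2.2),
$$M_m=\prod_{l=1}^me^{\theta-\kappa(\theta)-\omega(\theta)T_{0,l}}\ \prod_{i\in K}\ \prod_{l=1}^{N_i(a_m)}e^{\zeta_i(\theta)T_{i,l}-\theta}.$$
Given the arrival times, the $N_i(a_m)$ are finite stopping times of the $k$ independent service sequences. Each factor has mean at most $1$, so optional stopping gives the first claim.

For $\theta<\theta_*$ the factors are the densities in (2.6), and the variables in the product determine $Z_0,\dots,Z_m$. The second claim is then Wald's likelihood ratio identity. ∎

We need a standard property of spread-out random walks [13, Chapter 3]. Its short proof is recalled in Appendix B.

**Lemma 4.2.** *If $S_l$ is a random walk with spread-out steps and $h\in\mathbb R$, then the total variation distance between the laws of $S_l$ and $S_l+h$ tends to $0$.*

The next lemma is the main step.

**Lemma 4.3.** *Consider a free chain that satisfies (i) and (iii) and has positive drift. Let $\varphi$ be measurable, with $0\le\varphi(j,y)\le e^{-\gamma j}1(j\ge0)$ for some $\gamma>0$, and with $\varphi(0,y)>0$ whenever all $y_i>0$. Put*
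$$u_n(x)=\mathbb E_x\sum_{m\ge0}\varphi(H_m-n,Y_m),\qquad n\in\mathbb Z.$$
*Then $u_n(x)$ is bounded in $(n,x)$. As $n\to\infty$, it converges for every $x$ to a constant $c_\varphi>0$ that does not depend on $x$.*

*Proof. Step 1: boundedness.* Choose $m_0$ such that $\mathbb P(H^0_m>0\text{ for all }m\ge m_0)\ge\frac12$. By (2.3), after any visit to a level, there is conditional probability at least $\frac12$ that fewer than $m_0$ further visits occur. So the mean number of visits to any level is at most $2m_0$. Hence $u_n(x)\le C:=2m_0/(1-e^{-\gamma})$.

*Step 2: the initial state is forgotten.* Fix $y,y'$ and $\varepsilon>0$. By Lemma 4.2, for some $l$ we can couple the first $l$ service times of chains $Z,Z'$ started at $(0,y)$ and $(0,y')$ so that, with probability at least $1-\varepsilon$,
$$y_i+S_{i,l}=y_i'+S'_{i,l}\quad\text{for all }i\in K.$$
Give the two chains the same later service times and the same arrival times. On the above event, $Z_m=Z'_m$ for all large $m$.

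Since $H_m\le m$, the terms with $m<n$ in $u_n(0,y)$ vanish, so $u_n(0,y)=\mathbb Eu_n(Z_n)$. The same holds for $Z'$. Thus $\limsup_n|u_n(0,y)-u_n(0,y')|\le C\varepsilon$, and so
$$u_n(0,y)-u_n(0,y')\to0.\tag{4.1}$$

*Step 3: an exact identity.* Give $Y_0$ independent components with the equilibrium densities $\lambda_i\mathbb P(T_i>t)$, $t>0$. The $k$ renewal processes are then stationary, and they are independent of the arrivals. So $(H_m-H_{m-1},Y_m)$ is a stationary sequence. Extend it to $m\in\mathbb Z$, with $H_0=0$. By the ergodic theorem, the backward averages of the increments have the same positive limit as the forward ones. Hence $H_m\to\pm\infty$ as $m\to\pm\infty$.

Let $A_m=\{H_l<H_m\text{ for all }l<m\}$. Upward jumps have size one, so for each integer $p$ there is exactly one $m$ at which $A_m$ occurs and $H_m=p$. If $p\le0$, this $m$ is at most $0$. In particular, $\mathbb P(A_0)>0$ by stationarity.

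For $n\ge0$, use the Markov property at time $0$, and then shift the $m$-th term back by $m$ steps:
$$\begin{aligned}
\mathbb E[u_n(0,Y_0);A_0]
&=\sum_{j\ge0}\sum_{m\ge0}\mathbb E[\varphi(j,Y_m);\,A_0,\ H_m-H_0=n+j]\\
&=\sum_{j\ge0}\mathbb E\Big[\varphi(j,Y_0)\sum_{m\ge0}1(A_{-m},\ H_{-m}=-n-j)\Big]\\
&=\sum_{j\ge0}\mathbb E\varphi(j,Y_0).
\end{aligned}$$
The last sum is positive and does not depend on $n$. By (4.1) and bounded convergence,
$$u_n(0,y)\to c_\varphi:=\frac1{\mathbb P(A_0)}\sum_{j\ge0}\mathbb E\varphi(j,Y_0)\quad\text{for every }y.$$
Finally, $u_n(q,y)=u_{n-q}(0,y)$ has the same limit. ∎

### 4.2 Proof of Theorem 3.1

Since $\mathbb P(L\ge k+n)=\mathbb P(Q\ge n)$ for $n\ge1$, it suffices to study $Q$.

#### 4.2.1 Proof of (a): exact asymptotics

By Lemma 2.2(b) and (2.3), we have $\alpha>0$ and $\kappa(\alpha)=0$, and the drift under $\mathbb P^\alpha$ is $\kappa'(\alpha)>0$. The laws $F_i^\alpha$, $i\in K$, are equivalent to $F_i$, so they are spread-out. Hence Lemma 4.3 applies under $\mathbb P^\alpha$ to $\varphi=g/f_\alpha$, with $\gamma=\alpha$.

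Insert (2.4) into (2.7) and change the measure by Lemma 4.1. This gives
$$e^{\alpha n}\,\mathbb P(Q\ge n)=\int\nu(dx)\,f_\alpha(x)\ \mathbb E_x^\alpha\sum_{m<\tau}\varphi(H_m-n,Y_m).$$
By the strong Markov property, the inner expectation equals $u_n(x)-\mathbb E^\alpha_x[u_n(Z_\tau);\tau<\infty]$. By Lemma 4.3, it is bounded and converges to $c_\varphi\mathbb P_x^\alpha(\tau=\infty)$. Lemma 2.4 and dominated convergence yield
$$\lim_{n\to\infty}e^{\alpha n}\,\mathbb P(Q\ge n)=c_\varphi\int f_\alpha(x)\,\mathbb P^\alpha_x(\tau=\infty)\,\nu(dx)<\infty.\tag{4.2}$$

It remains to show that the integral is positive. Under $\mathbb P^\alpha$ we have $H_m^0\to\infty$. So, by (2.3), there is an $n_0\ge1$ such that $\mathbb P^\alpha_x(\tau=\infty)\ge\frac12$ for all $x$ of level at least $n_0$.

The measures $\mathbb P$ and $\mathbb P^\alpha$ are equivalent over finitely many steps, so $\mathbb P(H_m^0\ge n_0)>0$ for some $m$. Lemma 2.1(a) then gives $\widehat\pi(q\ge n_0)>0$. By (2.7), from a set of states of positive $\nu$-measure, the free chain reaches level $n_0$ before time $\tau$ with positive probability. This also holds under $\mathbb P^\alpha$, so $\mathbb P^\alpha_x(\tau=\infty)>0$ on that set. ∎

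#### 4.2.2 Proof of (b): logarithmic asymptotics

By (2.5), it suffices to show that $n^{-1}\log\widehat\pi(q\ge n)\to-\alpha$.

*Upper bound.* There is nothing to prove if $\alpha=0$. For $0<\theta<\alpha$ we have $\kappa(\theta)<0$, so Lemmas 2.3, 4.1 and 2.4 give
$$e^{\theta n}\,\widehat\pi(q\ge n)\le\int f_\theta\,d\widehat\pi\le\sum_{m\ge0}e^{m\kappa(\theta)}\int f_\theta\,d\nu<\infty.$$
Let $\theta\uparrow\alpha$.

*Lower bound.* This is Cramér's tilting argument. Suppose $\alpha<\infty$ and fix $\theta>\alpha$. By Lemma 2.2, choose $v$ with $\kappa^v(\theta)>0$. Shortening the service times decreases $H^0_m$. Thus $\widehat\pi(q\ge n)\ge\mathbb P(H_m^0\ge n)$, which follows from Lemma 2.1(a), remains true when $H^0_m$ is built from $T_{i,l}\wedge v$.

For the rest of the proof, $H^0_m$, $S_{i,l}$, $\zeta_i$, $\omega$, $\kappa$, $\mu_i$ and $\mathbb P^\theta$ refer to these truncated service times, for which $\theta_*=\infty$. Convexity gives $\kappa'(\theta)\ge\kappa(\theta)/\theta>0$. For large $t$, put
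$$m_0=\Big\lfloor\frac{t-t^{2/3}}{\mu_0(\theta)}\Big\rfloor,\qquad m_i=\Big\lfloor\frac{t+t^{2/3}}{\mu_i(\theta)}\Big\rfloor\ \ (i\in K),\qquad n_t=m_0-\sum_{i\in K}m_i\sim\frac{\kappa'(\theta)}{\mu_0(\theta)}\,t,$$
and let
$$E_t=\{t-2t^{2/3}\le a_{m_0}\le t<S_{i,m_i}\le t+2t^{2/3}\ \text{ for all }i\in K\}.$$
On $E_t$ we have $H^0_{m_0}\ge n_t$. The tilted laws have finite variances, so $\mathbb P^\theta(E_t)\to1$ by Chebyshev's inequality. By (2.6),
$$\begin{aligned}
\widehat\pi(q\ge n_t)\ge\mathbb P(E_t)
&=\mathbb E^\theta\Big[\exp\Big(m_0\kappa(\theta)-\theta n_t+\sum_{i\in K}\zeta_i(\theta)(a_{m_0}-S_{i,m_i})\Big);E_t\Big]\\
&\ge e^{-\theta n_t-4\omega(\theta)t^{2/3}}\,\mathbb P^\theta(E_t).
\end{aligned}$$
Since $n_t$ is asymptotically linear in $t$ and the tail is monotone, $\liminf_n n^{-1}\log\widehat\pi(q\ge n)\ge-\theta$. Let $\theta\downarrow\alpha$. ∎

### 4.3 Proof of Theorem 3.2

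This proof is independent of the preceding one. It follows the test function method of [9] and [3], but uses explicit exponents that cancel the jumps only approximately. We drop the index $n$ and put $\varepsilon=rs$, $v=1/\varepsilon$ and $\mu=\sum_{i\in K}\lambda_i$.

Process simultaneous events one at a time. An event of type $0$ adds a customer to the waiting line. An event of type $i\in K$ moves a customer from the line to server $i$. An event of type $i\in\overline K$ resets $R_i$ from $0$ to a fresh copy of $T_i$, and changes $Q$ by $e_i$, where $e_0=1$ and $e_i=-1$ for $i\in K$. Let $\Lambda_i$ be the stationary rate of these events. It is finite by comparison with a renewal process.

The stationary process $(R_i(t)-x)^+\wedge M$ has mean increment zero. Letting $M\to\infty$ gives
$$\mathbb P(R_i>x)=\Lambda_i\,\mathbb E(T_i-x)^+,\qquad x\ge0.$$
Hence $\Lambda_i=\lambda_i\mathbb P(R_i>0)\le\lambda_i$ and $\Lambda_0=\lambda_0$. The increments of $Q(t)$ are integrable, so they also have mean zero, and $\sum_{i\in K}\Lambda_i=\lambda_0$. Together with (3.1), these facts give, for every $\delta>0$,
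$$\sum_{i\in K}\lambda_i\mathbb P(R_i=0)=\mu r,\qquad \mathbb P(R_i>\delta v)\le\frac{\lambda_i\varepsilon}\delta\,\mathbb E[T_i^2;T_i>\delta v]=o(r).\tag{4.3}$$

Fix $\theta>0$ and define
$$\xi_i=e_i\lambda_i\theta\varepsilon-\tfrac12\lambda_i^3\sigma_i^2\theta^2\varepsilon^2,\qquad f=\exp\Big(-\theta\varepsilon Q+\sum_{i\in\overline K}\xi_i(R_i\wedge v)\Big).$$
Since $\sigma_i^2\varepsilon=O(r)$, we have $\xi_i=e_i\lambda_i\theta\varepsilon(1+O(r))$, and $f$ is bounded uniformly in $n$. An event of type $i$ multiplies $f$ by $e^{W_i}$, where $W_i=-e_i\theta\varepsilon+\xi_i(T_i\wedge v)$.

For $U_i=-e_i\theta\varepsilon+\xi_iT_i$, direct calculation gives $\mathbb EU_i^2=O(\varepsilon r)$ and $\mathbb E(U_i+U_i^2/2)=O(\varepsilon r^2)$. For $\delta\le1$,
$$|e^{W_i}-1-U_i-U_i^2/2|\le C(\delta+\varepsilon)U_i^2+C_\delta\,\varepsilon^2T_i^2\,1(T_i>\delta v),$$
with constants that do not depend on $n$, and $C$ not on $\delta$. So (3.1) implies $\mathbb Ee^{W_i}=1+o(\varepsilon r)$.

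The mean increment of $f$ over a unit interval is zero, and the jumps contribute $o(\varepsilon r)$ to it. Therefore $\sum_{i\in\overline K}\xi_i\,\mathbb E[f;0<R_i<v]=o(\varepsilon r)$. By (4.3), this becomes
$$\Big(\sum_{i\in\overline K}\xi_i\Big)\mathbb Ef=\sum_{i\in K}\xi_i\,\mathbb E[f;R_i=0]+o(\varepsilon r).$$
The coefficient on the left is $-\theta\varepsilon r(\mu+\theta B/2+o(1))$.

When a server is idle, $Q=0$, so $f=1+O(\delta)$ unless some $R_j>\delta v$. By (4.3), the right side is $-\theta\varepsilon r(\mu+o(1))$. Since $\mu\to\lambda_0$, we get $\mathbb Ef\to\lambda_0/(\lambda_0+\theta B/2)$.

Finally, $\varepsilon R_i\to0$ in probability and $|L-Q|\le k$, so $\mathbb Ee^{-\theta\varepsilon L}$ has the same limit. This limit is the Laplace transform of the stated exponential law. ∎

## 5. Concluding remarks

The server selection rule enters the proof of Theorem 3.1 only through $\nu$, so it can affect the constant (4.2) but not the rate. In part (b), condition (iii) is used only to exclude constant service times in Lemma 2.2(a). We have not treated superposed renewal arrivals, an extension stated without proof in [9].

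## Appendix A. Lemmas in Section 2

### A.1 Proof of Lemma 2.2

(a) Since $\log\widehat F_i$ is convex, $\zeta_i$ is concave, and $\zeta_i(0)=0$. The map $s\mapsto\log\widehat F_0(-s)$ is convex and strictly decreasing. So $\kappa$ is convex with $\kappa(0)=0$, and it is positive beyond $\alpha$ by definition.

If $\alpha>0$, then $\omega$ is not identically zero, so some $\beta_i>0$. By (iii), $T_i$ is not constant, so near $0$ the function $\zeta_i$ is the inverse of a strictly convex increasing function. Hence $\kappa$ is strictly convex near $0$. A convex function that is nonpositive on $[0,\alpha)$ and not identically zero there is negative on $(0,\alpha)$.

(b) Differentiating $\log\widehat F_i(\zeta_i(\theta))=\theta$ gives $\zeta_i'=1/\mu_i$, and the formula for $\kappa'$ follows. In particular, if $\theta_*>0$, then $\kappa'(0+)=1-1/\rho<0$. So $\alpha<\theta_*$ implies $\alpha>0$. It also implies $\kappa(\alpha)=0$ by continuity, and $\kappa'(\alpha)>0$ by convexity.

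(c) Clearly $\zeta_i^v(\theta)\ge\zeta_i(\theta)$. If $s>\zeta_i(\theta)$, monotone convergence gives $\mathbb Ee^{s(T_i\wedge v)}>e^\theta$ for large $v$, and then $\zeta_i^v(\theta)<s$. The claim for $\kappa^v$ follows from the continuity of $\widehat F_0$ on $(-\infty,0]$. ∎

### A.2 Proof of Lemma 2.4

Write $\zeta_i=\zeta_i(\theta)$ and $h(q,y)=\exp(\sum_{i\in K}\zeta_iy_i)$. Since $f_\theta=h$ at level $0$, it suffices to show that $\int h\,d\widehat\pi<\infty$.

Start the queue with $X_0\sim\widehat\pi$, fix $m$, and condition on $X_0$ and the arrival times. Cover $(0,a_m]$ by the windows $(a_m-j-1,a_m-j]$, $j\ge0$. Draw the services that server $i$ starts in window $j$ from a separate i.i.d. sequence $T_{i,j,1},T_{i,j,2},\dots$ with law $F_i$. This does not change the law of the queue.

All services started at a server in a window, except the last, also end in that window. So at most
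$$J_{i,j}=\min\{l:T_{i,j,1}+\dots+T_{i,j,l}\ge1\}$$
terms of the sequence are used, and $\mathbb EJ_{i,j}<\infty$ by (i). Consequently, on $G_m=\{\max_{i\in K}R_i(0)\le a_m\}$,
$$R_i(a_m)\le V_i:=\sup_{j\ge0}\ \max_{l\le J_{i,j}}\,(T_{i,j,l}-j).$$
The $V_i$ are independent, and their laws do not depend on $m$ or on the conditioning. If $\zeta_i>0$, bounding the supremum by a sum and applying Wald's identity gives
$$\mathbb Ee^{\zeta_iV_i}\le\sum_{j\ge0}e^{-\zeta_ij}\,\mathbb EJ_{i,0}\,\widehat F_i(\zeta_i)<\infty.$$
Thus $\mathbb E[h(X_m);G_m]\le C$ for a constant $C$ independent of $m$. By stationarity,
$$\int(h\wedge M)\,d\widehat\pi\le C+M\,\mathbb P(G_m^c).$$
Let $m\to\infty$ and then $M\to\infty$. ∎

## Appendix B. Proof of Lemma 4.2

Some convolution power of the step law dominates a nonzero measure with bounded density. The convolution square of that measure has a continuous density. So a convolution power of the step law dominates a positive multiple of the uniform law $U$ on some interval.

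Hence $S_l$ can be written as a sum of a binomial number $J$ of independent $U$-variables, plus a term that is independent of them given $J$. Here $J\to\infty$ in probability as $l\to\infty$. The density of $U^{*j}$ is unimodal, and its maximum tends to $0$ as $j\to\infty$. The total variation distance between $U^{*j}$ and its shift by $h$ is at most $|h|$ times this maximum. Conditioning on $J$ proves the lemma. ∎
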